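\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\proofstep}[1]{\medbreak\noindent\textit{#1.}}

\title{A short proof of uniform-in-time propagation of chaos\\
for kinetic mean field Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Lin, Ren and Wang proved uniform-in-time propagation of chaos, in Wasserstein distance and in relative entropy, for the kinetic mean field Langevin dynamics with a functionally convex energy. We give a short proof of their theorem, based on an estimate for the Bregman divergence of the energy and on one Girsanov shift of the trajectories. It uses no hypocoercive functional and no regularity theory for the Fokker--Planck equation. It also shows that their assumption on the second and third-order derivatives in measure can be dropped.
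\end{abstract}

\tableofcontents

\section{Introduction}

Noisy gradient descent with momentum, run on a wide two-layer neural network, is modeled by a large system of kinetic Langevin particles. The loss is a convex functional of the law of the neurons, but it is usually not convex in their positions, and the interaction need not be small. Chen, Lin, Ren and Wang \cite{CLRW} showed that the particles nevertheless stay close to their mean field limit for all times. Their proof goes through entropic hypocoercivity for both the nonlinear equation and the particle system. The purpose of this paper is to reach the same conclusion by a more elementary route.

\subsection{Settings and main results}

Given a functional $F:\mathcal P_2(\R^d)\to\R$ with intrinsic derivative $D_mF$, we compare the mean field dynamics
\begin{equation}\label{eq:mf}
dX_t=V_t\,dt,\qquad dV_t=-V_t\,dt-D_mF(m_t^x,X_t)\,dt+\sqrt2\,dW_t,
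\end{equation}
where $m^x_t=\Law(X_t)$, with the particle system
\begin{equation}\label{eq:ps}
dX^i_t=V^i_t\,dt,\qquad dV^i_t=-V^i_t\,dt-D_mF(\mu_{\bX_t},X^i_t)\,dt+\sqrt2\,dW^i_t,
\end{equation}
where $\mu_{\bX_t}=\frac1N\sum_{j=1}^N\delta_{X_t^j}$ and the Brownian motions are independent. Their laws in phase space are denoted by $m_t$ and $m^N_t$. We assume that $F$ is convex, that $D_mF$ is Lipschitz, and that a uniform logarithmic Sobolev inequality (LSI) holds. We then prove that
\begin{itemize}
\item the free energy of the particles relaxes at a rate independent of $N$, up to an error $O(d)$;
\item $W_2^2(m^N_t,m_t^{\otimes N})$ and $H(m^N_t|m_t^{\otimes N})$ satisfy all the bounds of the main theorem of \cite[Theorem 2.3]{CLRW}, for arbitrary initial laws with finite second moments.
\end{itemize}

\subsection{Related works}

\paragraph{Coupling approaches.}
Contractive couplings give uniform-in-time estimates when the interaction is weak \cite{BGM,Schuh}. Couplings by change of measure need no such condition, but act over a bounded time interval. For kinetic diffusions they are due to Guillin and F.-Y.~Wang \cite{GW}, who obtained from them a log-Harnack inequality and a pointwise bound on the gradient by the entropy. Lemma~\ref{lem:shift} and inequality \eqref{eq:pointwise} below are their coupling and their bound, which we reprove in the form we need. The method was extended to McKean--Vlasov equations in \cite{RW} and to propagation of chaos in \cite{Huang,CLRW}.

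\paragraph{Functional approaches.}
Villani's entropic hypocoercivity \cite{Villani} was applied to mean field particles by Monmarch\'e \cite{Mon17} and by Guillin and Monmarch\'e \cite{GM}. From these two papers we take the idea of deducing the convergence of the nonlinear flow from that of the particles. For convex energies, Chen, Ren and S.~Wang \cite{CRW} proved a defective LSI for the particle system. Lemma~\ref{lem:dlsi} is a version of their inequality, and follows their componentwise argument. The use of the Bregman divergence in this problem comes from Nitanda \cite{Nit}; see also \cite{NLTSS}. The bound on its mean under a product measure, by freezing one particle at a time, is due to Chewi, Nitanda and Zhang \cite{CNZ}.

Under further assumptions, the Gibbs measure of the particles satisfies a tight LSI uniformly in $N$ \cite{Wang,CNZ,Mon26}. This can be combined with Villani's theorem, but it is harder to prove than the defective inequality and we do not need it. Lu \cite{Lu} and Li and Lu \cite{LL} have recently studied linear kinetic equations through an entropy modified by an optimal transport term, with the aim of sharp rates. We do not seek sharp rates.

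\paragraph{Comparison to \cite{CLRW}.}
We keep the overall plan of \cite{CLRW}: a finite-time estimate is combined with the convergence of both systems to equilibrium. The following parts of that proof are no longer needed:
\begin{itemize}
\item the hypocoercive computations for the two flows, and H\'erau's functional;
\item the regularity theory that justifies them, namely an algebra of smooth densities stable under the flow, the mollification of $F$, and hypoelliptic positivity;
\item the second-order expansion of the force around the empirical measure.
\end{itemize}
No result of \cite{CLRW} or \cite{CRW} is used as a black box. The decay of the \emph{mean field} free energy \cite[Theorem 2.1]{CLRW}, an intermediate result there, is bypassed and not reproved.

\subsection{Main contributions}

\paragraph{Convergence in unit time steps.}
Short-time regularization is usually stated as a bound on the Fisher information at time $1$ by the entropy at time $0$. The estimate of \cite{GW} gives more: it bounds the Fisher information by the entropy \emph{lost} between times $0$ and $1$. Together with a defective LSI, this is already a contraction. The same refinement can be read off the proof of \cite[Theorem A.18]{Villani}, and we claim no novelty for it. Our point is that it can replace the whole hypocoercive analysis of \cite{CLRW}.

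\paragraph{Force error from convexity.}
The difference between the particle force and the mean field force is the gradient of a Bregman divergence $g$, which is nonnegative by convexity. A nonnegative function with Lipschitz gradient satisfies $|\nabla g|^2\le Cg$. So the inequality behind the defective LSI also bounds the force error, at the optimal order in $N$ and without higher derivatives of $F$. We have not seen this argument elsewhere.

\subsection{Notations}

We write $z=(x,v)$, $\bx=(x^1,\dots,x^N)$, $\mu_\bx=\frac1N\sum_i\delta_{x^i}$ and $\langle f,m\rangle=\int f\,dm$. Functions of the position are also viewed as functions on phase space, and $m^x$ is the spatial marginal of $m$. The variance $\Var m$ is the trace of the covariance matrix. For a probability $\nu=f\sigma$ we set $H(\nu|\sigma)=\langle\log f,\nu\rangle$ and, if $f$ is positive and locally Lipschitz, $I(\nu|\sigma)=\langle|\nabla\log f|^2,\nu\rangle$. We put $H(\nu|\sigma)=+\infty$ if $\nu$ has no density with respect to $\sigma$. A function is called \emph{doubly bounded} if it is measurable and lies between two positive constants.

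\paragraph{Organization of paper.}
Section~\ref{sec:main} states the assumptions and results. Section~\ref{sec:conv} proves the convergence of the particle system, and Section~\ref{sec:poc} the propagation of chaos. The appendices contain the proofs of two classical facts.

\section{Assumptions and main results}\label{sec:main}

\paragraph{Assumptions.}
Let $F:\mathcal P_2(\R^d)\to\R$ have a linear functional derivative $\varphi_m=\frac{\delta F}{\delta m}(m,\cdot)$, so that
\begin{equation}\label{eq:deriv}
F(m')-F(m)=\int_0^1\langle\varphi_{m+s(m'-m)},m'-m\rangle\,ds,
\end{equation}
and let $D_mF(m,x)=\nabla\varphi_m(x)$. We make the first three assumptions of \cite{CLRW}. For all $m,m'\in\mathcal P_2(\R^d)$, $x,x'\in\R^d$, $s\in[0,1]$ and $f\in C^1_b(\R^d)$,
\begin{gather}
F\bigl((1-s)m+sm'\bigr)\le(1-s)F(m)+sF(m'),\label{eq:convex}\\
|\nabla\varphi_m(x)-\nabla\varphi_{m'}(x')|\le M^F_{mm}W_1(m,m')+M^F_{mx}|x-x'|,\label{eq:lip}\\
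\rho^x\Ent_{p_m}(f^2)\le\langle|\nabla f|^2,p_m\rangle,\label{eq:lsi}
\end{gather}
where $\rho^x>0$ and $p_m\propto e^{-\varphi_m}$ is assumed to be a probability measure. These assumptions are in force throughout. We set
\[
M=\max(1,M^F_{mm},M^F_{mx}),\quad \rho=\min\bigl(\rho^x,\tfrac12\bigr),\quad K=200M^2,\quad \kappa=\log\Bigl(1+\frac{\rho}{2K}\Bigr)\le1,
\]
and $\hat m=p_m\otimes\mathcal N(0,I_d)$. By \eqref{eq:lip}, equations \eqref{eq:mf} and \eqref{eq:ps} have Lipschitz coefficients, so they are well posed for initial laws with finite second moments.

\paragraph{Bregman divergence.}
Let $B(m'|m)=F(m')-F(m)-\langle\varphi_m,m'-m\rangle$. Then
\begin{equation}\label{eq:B}
0\le B(m'|m)\le\tfrac M2W_1^2(m,m').
\end{equation}
Indeed, $\varphi_{m'}-\varphi_m$ is $MW_1(m,m')$-Lipschitz, so \eqref{eq:deriv} gives $|B|\le\frac M2W_1^2$. Convexity then gives $sB(m'|m)\ge B(m+s(m'-m)|m)=O(s^2)$, whence $B\ge0$.

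Define on $\R^{dN}$
\[
U^N(\bx)=NF(\mu_\bx),\qquad g_m(\bx)=NB(\mu_\bx|m)\ge0 .
\]
Since $W_1(\mu_\bx,\mu_\by)\le|\bx-\by|/\sqrt N$, \eqref{eq:B} shows that these functions are differentiable, with
\begin{equation}\label{eq:grad}
\nabla_iU^N(\bx)=\nabla\varphi_{\mu_\bx}(x^i),\qquad \nabla_ig_m(\bx)=\nabla\varphi_{\mu_\bx}(x^i)-\nabla\varphi_m(x^i).
\end{equation}
By \eqref{eq:lip}, $\nabla U^N$ is $2M$-Lipschitz and $\nabla g_m$ is $3M$-Lipschitz.

\paragraph{Free energy and invariant measures.}
There is a unique $\pi\in\mathcal P_2(\R^d)$ with $\pi=p_\pi$ (Lemma~\ref{lem:exist}). The invariant measures are
\[
m_\infty=\hat\pi,\qquad m^N_\infty=\mathcal Z^{-1}e^{-g_\pi}m_\infty^{\otimes N}\propto e^{-U^N(\bx)-|\mathbf v|^2/2},
\]
where $\mathcal Z\in(0,1]$ is a normalizing constant. For $\nu\in\mathcal P_2(\R^{2dN})$ we define
\begin{equation}\label{eq:E}
\mathcal E(\nu)=H(\nu|m_\infty^{\otimes N})+\langle g_\pi,\nu\rangle=H(\nu|m^N_\infty)-\log\mathcal Z .
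\end{equation}
This is the free energy gap denoted by $\mathcal F^N(\nu)-N\mathcal F(m_\infty)$ in \cite{CLRW}.

\paragraph{Main results.}

\begin{thm}[Entropic convergence of particle systems]\label{thm:conv}
If $N\ge8M/\rho$ and $m^N_0\in\mathcal P_2(\R^{2dN})$, then for all $t\ge0$,
\[
\mathcal E(m^N_t)\le e^{-\kappa\lfloor t\rfloor}\mathcal E(m^N_0)+\frac{5Md}\rho .
\]
\end{thm}

\begin{thm}[Wasserstein and entropic propagation of chaos]\label{thm:poc}
There are constants $C_1=C_1(M)\ge1$ and $C_2=C_2(M,\rho)$ with the following property. Let $N\ge1$, $m_0\in\mathcal P_2(\R^{2d})$ and $m^N_0\in\mathcal P_2(\R^{2dN})$. For all $t\ge0$,
\begin{equation}\label{eq:w-short}
W_2^2(m^N_t,m_t^{\otimes N})\le e^{C_1t}W_2^2(m^N_0,m_0^{\otimes N})+(e^{C_1t}-1)(\Var m_0+d).
\end{equation}
For all $0\le s<t\le s+1$,
\begin{equation}\label{eq:h}
H(m^N_t|m_t^{\otimes N})\le\frac{C_1}{(t-s)^3}W_2^2(m^N_s,m_s^{\otimes N})+(e^{C_1(t-s)}-1)(\Var m_s+d).
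\end{equation}
If $N\ge8M/\rho$, then for all $t\ge0$,
\begin{equation}\label{eq:w-long}
W_2^2(m^N_t,m_t^{\otimes N})\le C_2e^{-\kappa t}\bigl(NW_2^2(m_0,m_\infty)+W_2^2(m^N_0,m_\infty^{\otimes N})\bigr)+C_2d .
\end{equation}
\end{thm}

\begin{rem}
Theorem~\ref{thm:poc} contains \cite[Theorem 2.3]{CLRW}. That theorem asserts, for $N>C_2/\kappa$, the bounds \eqref{eq:w-short} and \eqref{eq:h} with extra factors $C_1$, together with
\begin{multline*}
W_2^2(m^N_t,m_t^{\otimes N})\le\frac{C_2N}{(t\wedge1)^6}W_2^2(m_0,m_\infty)e^{-\kappa t}\\
+\frac{C_2}{(t\wedge1)^6}W_2^2(m^N_0,m_\infty^{\otimes N})e^{-(\kappa-C_2/N)t}+\frac{C_2d}{\kappa-C_2/N}.
\end{multline*}
Enlarge our $C_2$ so that $C_2\ge8M/\rho$. Then $N>C_2/\kappa$ implies $N\ge8M/\rho$ and $0<\kappa-C_2/N\le1$, so the last display follows from \eqref{eq:w-long} term by term.
\end{rem}

\paragraph{Comments on the assumptions.}
In \cite{CLRW} the functional is also assumed to be three times differentiable in measure, with a bound $M^F_{mmm}$ that enters $C_1$. This assumption is not made here. Theorem~\ref{thm:conv} also needs no Fisher information of the initial law.

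\section{Entropic convergence}\label{sec:conv}

\subsection{Collection of known results}

We use the following standard facts.

\smallskip\noindent(a) \emph{Consequences of the LSI.} The Gaussian LSI, tensorization and the Poincar\'e inequality \cite[Chapter 5]{BGL}, and the Otto--Villani theorem \cite{OV,BoGL}, turn \eqref{eq:lsi} into
\begin{equation}\label{eq:fi}
\begin{gathered}
4\rho H(\sigma|\hat m)\le I(\sigma|\hat m),\qquad \rho W_2^2(\nu,\hat m^{\otimes N})\le H(\nu|\hat m^{\otimes N}),\\
\Var p_m\le\frac d{2\rho},\qquad\Var\hat m\le\frac d\rho .
\end{gathered}
\end{equation}
Here $\nu$ is any probability on $\R^{2dN}$, and $\sigma$ is any probability on $\R^{2d}$ with a positive locally Lipschitz density.

\smallskip\noindent(b) \emph{Tensorization of entropy} \cite[Chapter 5]{Ledoux}. If $\nu^i$ is the conditional law under $\nu$ of $z^i$ given $(z^j)_{j\ne i}$, then $H(\nu|\sigma^{\otimes N})\le\sum_i\E_\nu H(\nu^i|\sigma)$.

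\smallskip\noindent(c) \emph{Variational formula.} $H(\nu|\sigma)$ is the supremum of $\langle\log f,\nu\rangle-\log\langle f,\sigma\rangle$ over doubly bounded $f$. The entropy is lower semicontinuous under weak convergence and does not increase when a Markov kernel is applied to both arguments.

\smallskip\noindent(d) \emph{Bene\v s' criterion} \cite[Corollary 3.5.16]{KS}. Girsanov's theorem applies on $[0,t]$ to any progressive functional $\xi$ of the Brownian motion $W$ such that $|\xi_s|\le C(1+\sup_{r\le s}|W_r|)$.

\subsection{Estimates on the energy}

\begin{lem}[Bregman estimates]\label{lem:g}
Let $m\in\mathcal P_2(\R^d)$ have mean $a$. Put $S(\bx)=\frac1N\sum_i|x^i-a|^2$ and $\mu^i=\mu_\bx+\frac1N(\delta_a-\delta_{x^i})$, a probability that does not depend on $x^i$. Then
\begin{gather}
g_m(\bx)\le\sum_{i=1}^N\langle\varphi_{\mu^i}-\varphi_m,\delta_{x^i}-m\rangle+M\bigl(S(\bx)+\Var m\bigr),\label{eq:loo}\\
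|\nabla g_m|^2\le6Mg_m,\label{eq:self}\\
\langle g_m,\nu\rangle\le4M\Var m+3MW_2^2(\nu,m^{\otimes N})\qquad\text{for all }\nu\in\mathcal P_2(\R^{dN}).\label{eq:mean}
\end{gather}
\end{lem}

\begin{proof}
Since $B\ge0$,
\[
g_m(\bx)\le NB(\mu_\bx|m)+NB(m|\mu_\bx)=\sum_i\langle\varphi_{\mu_\bx}-\varphi_m,\delta_{x^i}-m\rangle .
\]
We have $W_1(\mu_\bx,\mu^i)\le|x^i-a|/N$, so
\begin{equation}\label{eq:freeze}
\|\nabla\varphi_{\mu_\bx}-\nabla\varphi_{\mu^i}\|_\infty\le\frac MN|x^i-a| .
\end{equation}
Replacing $\mu_\bx$ by $\mu^i$ in the $i$-th term therefore costs at most
\[
\frac MN|x^i-a|\int|x^i-y|\,m(dy)\le\frac MN\bigl(|x^i-a|^2+\Var m\bigr).
\]
This proves \eqref{eq:loo}.

As $\nabla g_m$ is $3M$-Lipschitz,
\[
0\le g_m(\bx)\le g_m(\by)+\nabla g_m(\by)\cdot(\bx-\by)+\tfrac{3M}2|\bx-\by|^2 .
\]
The choice $\bx=\by-\nabla g_m(\by)/(3M)$ gives \eqref{eq:self}. For general $\bx$, Young's inequality and \eqref{eq:self} then give
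\[
g_m(\bx)\le2g_m(\by)+3M|\bx-\by|^2 .
\]
Each term of the sum in \eqref{eq:loo} has at most quadratic growth in $\bx$, and vanishes when integrated against $m(dx^i)$. Hence $\langle g_m,m^{\otimes N}\rangle\le2M\Var m$. Integrating the last display against an optimal coupling of $\nu$ and $m^{\otimes N}$ yields \eqref{eq:mean}.
\end{proof}

\begin{lem}[Defective LSI]\label{lem:dlsi}
Let $N\ge8M/\rho$, and let $\nu=fm^N_\infty$ be a probability with $f$ Lipschitz and doubly bounded. Then
\[
\rho\,\mathcal E(\nu)\le I(\nu|m^N_\infty)+5Md .
\]
\end{lem}

\begin{proof}
We use the notation of Lemma~\ref{lem:g} with $m=\pi$. Since $\nu$ is bounded by a multiple of $m_\infty^{\otimes N}$, it belongs to $\mathcal P_2$ and $\mathcal E(\nu)$ is finite.

The function $\ell^i=\log(\hat\mu^i/m_\infty)$ equals $\varphi_\pi-\varphi_{\mu^i}$ up to a constant, and $\langle\ell^i,m_\infty\rangle\le0$ by Jensen's inequality. Hence
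\[
H(\nu^i|m_\infty)=H(\nu^i|\hat\mu^i)+\langle\ell^i,\nu^i\rangle
\le H(\nu^i|\hat\mu^i)-\langle\varphi_{\mu^i}-\varphi_\pi,\nu^i-m_\infty\rangle .
\]
Sum over $i$, take expectations under $\nu$, and add the expectation of \eqref{eq:loo}. The brackets cancel, because $\mu^i$ does not depend on $z^i$. By (b),
\[
\mathcal E(\nu)\le\sum_i\E_\nu H(\nu^i|\hat\mu^i)+M\bigl(\langle S,\nu\rangle+\Var\pi\bigr).
\]
By \eqref{eq:grad},
\[
\nabla_{z^i}\log\frac{\nu^i}{\hat\mu^i}=\nabla_{z^i}\log f+\bigl(\nabla\varphi_{\mu^i}(x^i)-\nabla\varphi_{\mu_\bx}(x^i),\,0\bigr).
\]
The LSI for $\hat\mu^i$ and \eqref{eq:freeze} thus give
\[
\mathcal E(\nu)\le\frac{I(\nu|m^N_\infty)}{2\rho}+\Bigl(\frac{M^2}{2\rho N}+M\Bigr)\langle S,\nu\rangle+\frac{Md}{2\rho}.
\]
The coefficient of $\langle S,\nu\rangle$ is at most $2M$. Finally, by \eqref{eq:fi} and the condition on $N$,
\[
\langle S,\nu\rangle\le2\Var\pi+\frac2NW_2^2(\nu,m_\infty^{\otimes N})\le\frac d\rho+\frac{\mathcal E(\nu)}{4M}.
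\]
We insert this bound and absorb $\mathcal E(\nu)/2$ in the left-hand side.
\end{proof}

\subsection{Linear dynamics}

Call a \emph{force} any continuous $b:[0,\infty)\times\R^n\to\R^n$ that is $2M$-Lipschitz in space. The \emph{$b$-diffusion} $Z=(X,V)$ solves
\[
dX_s=V_s\,ds,\qquad dV_s=-V_s\,ds-b_s(X_s)\,ds+\sqrt2\,dW_s ,
\]
and $P^b_tf(z)=\E[f(Z_t)\mid Z_0=z]$. The particle system \eqref{eq:ps} is the $\nabla U^N$-diffusion.

\begin{lem}[Change of starting point and force]\label{lem:shift}
Let $b,\tilde b$ be forces, $t\in(0,1]$ and $z,\tilde z\in\R^{2n}$. Let $Z$ be the $b$-diffusion started at $z$. There is a progressive process $\xi$ with
\[
|\xi_s|^2\le|b_s(X_s)-\tilde b_s(X_s)|^2+Kt^{-4}|z-\tilde z|^2
\]
such that, for all bounded measurable $f$,
\[
P^{\tilde b}_tf(\tilde z)=\E[Rf(Z_t)],\qquad R=\exp\Bigl(-\int_0^t\xi_s\cdot dW_s-\frac12\int_0^t|\xi_s|^2ds\Bigr).
\]
\end{lem}

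\begin{proof}
Let $r=|z-\tilde z|$. For $s=tu\in[0,t]$ put
\[
h_s=(1-u)^2\bigl[(1+2u)(\tilde x-x)+tu(\tilde v-v)\bigr].
\]
Then $(h_0,\dot h_0)=\tilde z-z$ and $(h_t,\dot h_t)=0$. Moreover $|h|\le2r$, $|\dot h|\le2r/t$ and $|\ddot h|\le8r/t^2$. The process $Z+(h,\dot h)$ starts at $\tilde z$ and ends at $Z_t$. It solves the equation of the $\tilde b$-diffusion driven by $W+\int_0^\cdot\xi_s\,ds$, where
\[
\sqrt2\,\xi_s=\ddot h_s+\dot h_s+\tilde b_s(X_s+h_s)-b_s(X_s).
\]
We have $\sqrt2|\xi_s|\le|b_s(X_s)-\tilde b_s(X_s)|+14Mr/t^2$, which gives the stated bound. By Gr\"onwall's lemma, $|Z_s|\le C(1+\sup_{s'\le s}|W_{s'}|)$ on $[0,t]$, so (d) applies. Thus $W+\int_0^\cdot\xi_s\,ds$ is a Brownian motion under $R\,\mathbb P$, and the formula follows.
\end{proof}

Now let $b=\nabla U$ be a time-independent force such that $G\propto e^{-U(x)-|v|^2/2}$ is a probability. Let $\vartheta(x,v)=(x,-v)$. The diffusion is reversible up to $\vartheta$ (Lemma~\ref{lem:rev}): the measure $G$ is invariant, and an initial law $f_0G$ with $f_0$ bounded becomes $f_tG$ at time $t$, where
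\begin{equation}\label{eq:rev}
f_t\circ\vartheta=P^b_t(f_0\circ\vartheta).
\end{equation}

\begin{lem}[Fisher information and entropy loss]\label{lem:loss}
If $f_0$ is a doubly bounded probability density with respect to $G$, then $f_1$ is Lipschitz and doubly bounded, and
\[
I(f_1G|G)\le2K\bigl(H(f_0G|G)-H(f_1G|G)\bigr).
\]
\end{lem}

\begin{proof}
Write $f=f_0\circ\vartheta$ and $P=P^b_1$. Apply Lemma~\ref{lem:shift} with $\tilde b=b$ and $t=1$, so that $|\xi|^2\le Kr^2$ with $r=|z-\tilde z|$. Consider the probability $\mathbb Q=\frac{f(Z_1)}{Pf(z)}\,\mathbb P$. Its entropy is
\[
\eta(z):=H(\mathbb Q|\mathbb P)=\frac{P(f\log f)(z)}{Pf(z)}-\log Pf(z)\le\log\frac{\sup f}{\inf f}.
\]
The variable $A=\int_0^1\xi_s\cdot dW_s$ satisfies $\E e^{\lambda A}\le e^{\lambda^2Kr^2/2}$. By (c) and truncation, $\lambda\E_{\mathbb Q}A\le\eta(z)+\lambda^2Kr^2/2$ for all $\lambda>0$, hence $\E_{\mathbb Q}A\le r\sqrt{2K\eta(z)}$. Jensen's inequality now gives
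\[
\log Pf(z)-\log Pf(\tilde z)=-\log\E_{\mathbb Q}R\le-\E_{\mathbb Q}\log R\le r\sqrt{2K\eta(z)}+\tfrac12Kr^2 .
\]
Since $\eta$ is bounded, subdividing segments shows that $\log Pf$ is Lipschitz. So is $Pf$, which has the same bounds as $f$. Letting $\tilde z\to z$ at points of differentiability, we obtain almost everywhere
\begin{equation}\label{eq:pointwise}
|\nabla\log Pf|^2\,Pf\le2K\bigl(P(f\log f)-Pf\log Pf\bigr).
\end{equation}
It remains to integrate against $G$, which is preserved by $P$ and by $\vartheta$.
\end{proof}

\subsection{Particle system}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Suppose first that $m^N_0=f_0m^N_\infty$ with $f_0$ doubly bounded. By \eqref{eq:E} and Lemmas~\ref{lem:dlsi} and~\ref{lem:loss}, for every integer $k\ge0$,
\[
\rho\,\mathcal E(m^N_{k+1})\le2K\bigl(\mathcal E(m^N_k)-\mathcal E(m^N_{k+1})\bigr)+5Md .
\]
With $D=5Md/\rho$, this reads
\[
\mathcal E(m^N_{k+1})-D\le e^{-\kappa}\bigl(\mathcal E(m^N_k)-D\bigr).
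\]
By (c), $t\mapsto\mathcal E(m^N_t)$ is non-increasing, and the claim follows by iteration.

In general we may assume that $\mathcal E(m^N_0)<\infty$. Replace $f_0$ by $(f_0\wedge j)\vee j^{-1}$, normalized, and let $j\to\infty$. By dominated convergence, the initial laws converge in total variation and their entropies converge. The laws at time $t$ then converge in total variation, and we conclude by lower semicontinuity.
\end{proof}

\section{Short-time behaviors and propagation of chaos}\label{sec:poc}

We compare the forces $b=\nabla U^N$ and $\tilde b_s(\bx)=\bigl(\nabla\varphi_{m^x_s}(x^i)\bigr)_{i=1}^N$. The $\tilde b$-diffusion started from $m_0^{\otimes N}$ consists of $N$ independent copies of \eqref{eq:mf}, so its law at time $s$ is $m_s^{\otimes N}$. By \eqref{eq:grad}, $b-\tilde b_s=\nabla g_{m_s^x}$. Let $\bZ=(\bX,\mathbf V)$ be the particle system, and let
\[
\varepsilon(s)=\E|b(\bX_s)-\tilde b_s(\bX_s)|^2
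\]
be the force error. From \eqref{eq:self} and \eqref{eq:mean} we get
\begin{equation}\label{eq:force}
\varepsilon(s)\le24M^2\bigl(\Var m_s+W_2^2(m^N_s,m_s^{\otimes N})\bigr).
\end{equation}
We set $c=26M^2$ and $C_1=K+e^c$.

\subsection{Synchronous coupling}

\begin{proof}[Proof of \eqref{eq:w-short}]
Let $\tilde\bZ$ be the $\tilde b$-diffusion driven by the same Brownian motion as $\bZ$, with $\tilde\bZ_0\sim m_0^{\otimes N}$ optimally coupled to $\bZ_0$. Put $u(s)=\E|\bZ_s-\tilde\bZ_s|^2$, which bounds $W_2^2(m^N_s,m_s^{\otimes N})$. The difference $(\Delta_x,\Delta_v)=\bZ-\tilde\bZ$ has no martingale part, and $\tilde b$ is $M$-Lipschitz. Thus
\[
u'\le\E\bigl[2(1+M)|\Delta_x||\Delta_v|-2|\Delta_v|^2+2|\Delta_v|\,|b(\bX_s)-\tilde b_s(\bX_s)|\bigr]\le2Mu+\varepsilon .
\]
The same computation applies to two independent copies of \eqref{eq:mf}. Their mean square distance is $2\Var m_s$, there is no force error, and It\^o's formula adds the term $4d$. This gives $\frac d{ds}\Var m_s\le2M\Var m_s+2d$.

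Let $y=u+\Var m_s+d$. By \eqref{eq:force}, each of $y'$, $u'$ and $\varepsilon$ is at most $cy$. Hence $y(s)\le e^{cs}y(0)$, and
\begin{equation}\label{eq:gronwall}
\max\Bigl(u(t)-u(0),\ \int_0^t\varepsilon(s)\,ds\Bigr)\le(e^{ct}-1)\bigl(W_2^2(m^N_0,m_0^{\otimes N})+\Var m_0+d\bigr).
\end{equation}
As $u(0)=W_2^2(m^N_0,m_0^{\otimes N})$ and $c\le C_1$, this proves \eqref{eq:w-short}.
\end{proof}

\subsection{From Wasserstein metric to entropy}

\begin{proof}[Proof of \eqref{eq:h}]
Both equations can be restarted at time $s$, so we may take $s=0$ and $t\le1$. For doubly bounded $f$, Lemma~\ref{lem:shift} and Jensen's inequality give
\[
\log P^{\tilde b}_tf(\tilde z)=\log\E[Rf(Z_t)]\ge P^b_t(\log f)(z)-\frac12\E\int_0^t|\xi_r|^2dr .
\]
Integrate in $(z,\tilde z)$ against an optimal coupling of $m^N_0$ and $m_0^{\otimes N}$, and apply Jensen's inequality to the left-hand side. We obtain
\[
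\langle\log f,m^N_t\rangle-\log\langle f,m_t^{\otimes N}\rangle\le\frac K{2t^3}W_2^2(m^N_0,m_0^{\otimes N})+\frac12\int_0^t\varepsilon(r)\,dr .
\]
Taking the supremum over $f$ and using \eqref{eq:gronwall} proves \eqref{eq:h}.
\end{proof}

\subsection{Propagation of chaos}

\begin{proof}[Proof of \eqref{eq:w-long}]
Below, $C$ denotes constants that depend only on $M$ and $\rho$.

\proofstep{Convergence of the particles}
By Lemma~\ref{lem:rev}, the $\nabla\varphi_\pi$-diffusion preserves $m_\infty$. So the constant flow $m_\infty$ solves \eqref{eq:mf}, and we may use it in \eqref{eq:w-short} and \eqref{eq:h}. With $w=W_2^2(m^N_0,m_\infty^{\otimes N})$ and $\Var m_\infty\le d/\rho$, these give
\[
\sup_{t\le1}W_2^2(m^N_t,m_\infty^{\otimes N})+H(m^N_1|m_\infty^{\otimes N})\le C(w+d).
\]
By \eqref{eq:mean} it follows that $\mathcal E(m^N_1)\le C(w+d)$. For $t\ge1$ we apply Theorem~\ref{thm:conv} from time $1$, together with $\rho W_2^2(\cdot,m_\infty^{\otimes N})\le\mathcal E$. Altogether, for all $t\ge0$,
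\begin{equation}\label{eq:ps-w}
W_2^2(m^N_t,m_\infty^{\otimes N})\le Ce^{-\kappa t}W_2^2(m^N_0,m_\infty^{\otimes N})+Cd .
\end{equation}

\proofstep{Convergence of the mean field flow}
Fix $t$, and consider an auxiliary system of $n\ge8M/\rho$ particles started from $m_0^{\otimes n}$. Recall that $W_2^2$ is additive over tensor products. By \eqref{eq:w-short} and \eqref{eq:ps-w},
\begin{align*}
nW_2^2(m_t,m_\infty)&\le2W_2^2(m_t^{\otimes n},m^n_t)+2W_2^2(m^n_t,m_\infty^{\otimes n})\\
&\le2e^{C_1t}(\Var m_0+d)+Ce^{-\kappa t}\,nW_2^2(m_0,m_\infty)+Cd .
\end{align*}
Dividing by $n$ and letting $n\to\infty$ gives
\begin{equation}\label{eq:mf-w}
W_2^2(m_t,m_\infty)\le Ce^{-\kappa t}W_2^2(m_0,m_\infty).
\end{equation}

\proofstep{Conclusion}
Insert \eqref{eq:ps-w} and \eqref{eq:mf-w} in
\[
W_2^2(m^N_t,m_t^{\otimes N})\le2W_2^2(m^N_t,m_\infty^{\otimes N})+2NW_2^2(m_t,m_\infty).
\]
This proves \eqref{eq:w-long} and completes the proof of Theorem~\ref{thm:poc}.
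\end{proof}

\begin{rem}
Suppose that $\frac1NW_2^2(m^N_0,m_0^{\otimes N})\to0$. Use \eqref{eq:w-short} for $t\le T$ and \eqref{eq:w-long} for $t\ge T$, and let $N\to\infty$ and then $T\to\infty$. This gives $\sup_{t\ge0}\frac1NW_2^2(m^N_t,m_t^{\otimes N})\to0$. Since $\Var m_s$ is bounded by \eqref{eq:mf-w}, inequality \eqref{eq:h} with $s=t-1$ then gives $\sup_{t\ge1}\frac1NH(m^N_t|m_t^{\otimes N})\to0$.
\end{rem}

\appendix

\section{Existence of the invariant measure}

We follow the variational argument of \cite{HRSS}.

\begin{lem}\label{lem:exist}
There is exactly one $\pi\in\mathcal P_2(\R^d)$ with $\pi=p_\pi$.
\end{lem}

\begin{proof}
Let $J(m')=F(m')+\int m'\log m'$ on $\mathcal P_2(\R^d)$. For every $m$ there is a constant $c_m$ such that
\begin{equation}\label{eq:J}
J(m')=B(m'|m)+H(m'|p_m)+c_m .
\end{equation}
Taking $m=\pi$ shows that any solution of $\pi=p_\pi$ is the unique minimizer of $J$. This proves uniqueness.

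For existence, take $m=\delta_0$. A minimizing sequence $(\pi_k)$ has bounded entropy with respect to $p_{\delta_0}$, hence bounded second moments by \eqref{eq:fi}. A subsequence converges in $W_1$ to some $\pi\in\mathcal P_2(\R^d)$. Along it,
\[
B(\pi_k|\delta_0)-B(\pi|\delta_0)=B(\pi_k|\pi)+\langle\varphi_\pi-\varphi_{\delta_0},\pi_k-\pi\rangle\to0
\]
by \eqref{eq:B} and \eqref{eq:lip}. The entropy is lower semicontinuous, so $\pi$ minimizes $J$. Now use \eqref{eq:J} with $m=\pi$ to compare $\pi$ with $(1-s)\pi+sp_\pi$. By \eqref{eq:B} and the convexity of entropy,
\[
H(\pi|p_\pi)\le O(s^2)+(1-s)H(\pi|p_\pi).
\]
As $H(\pi|p_\pi)$ is finite, letting $s\to0$ shows that it vanishes.
\end{proof}

\section{Time reversal}

The following fact is classical; see for instance \cite[Section 2.2]{LRS}. We include a proof because $\nabla U$ is only Lipschitz.

\begin{lem}\label{lem:rev}
Let $\nabla U$ be Lipschitz and let $G\propto e^{-U(x)-|v|^2/2}$ be a probability. If the $\nabla U$-diffusion starts from $G$, then $(Z_0,Z_t)$ and $(\vartheta Z_t,\vartheta Z_0)$ have the same law. In particular $G$ is invariant and \eqref{eq:rev} holds.
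\end{lem}

\begin{proof}
Let $\Theta$ map a path $(Z_s)_{s\le t}$ to $(\vartheta Z_{t-s})_{s\le t}$. Let $\Lambda$ be the $\sigma$-finite law of the diffusion with zero force, started from $dx\otimes\mathcal N(0,I_n)$. Under $\Lambda$, the velocity is a stationary Ornstein--Uhlenbeck process, whose law is preserved by $V\mapsto-V_{t-\cdot}$. Given $V$, the position $X_t=X_0+\int_0^tV_s\,ds$ is distributed according to Lebesgue measure, as $X_0$ is. Hence $\Lambda$ is $\Theta$-invariant.

Under $\Lambda$ we have $\sqrt2\,dW=dV+V\,ds$ and $\int_0^t\nabla U(X_s)\cdot V_s\,ds=U(X_t)-U(X_0)$. By Girsanov's theorem and (d), the law of the $\nabla U$-diffusion started from $G$ therefore has a density with respect to $\Lambda$ proportional to
\[
\exp\Bigl(-\frac{U(X_0)+U(X_t)}2-\frac12\int_0^t\nabla U(X_s)\cdot dV_s-\frac14\int_0^t|\nabla U(X_s)|^2ds\Bigr).
\]
The path $s\mapsto\nabla U(X_s)$ is Lipschitz, so the middle integral is a Riemann--Stieltjes integral. Each of the three terms is unchanged by $\Theta$, which proves the first claim.

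Consequently $Z_t\sim G$, and for bounded $f_0$ and $\psi$,
\[
\E[f_0(Z_0)\psi(Z_t)]=\E[\psi(\vartheta Z_0)f_0(\vartheta Z_t)]=\bigl\langle\psi\cdot\bigl(P^{\nabla U}_t(f_0\circ\vartheta)\bigr)\circ\vartheta,\,G\bigr\rangle .
\]
This is \eqref{eq:rev}.
\end{proof}

\end{document}
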